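# Ascent sequences avoiding 021 are Motzkin paths without a double rise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan and Steingrímsson proved that 021-avoiding ascent sequences are counted by the Catalan numbers, with the Narayana distribution of ascents. We give a direct proof that uses no recursive decomposition and no generating functions. The ascent tops of a sequence form a Dyck path, its run lengths say where to insert level steps, and the cycle lemma counts the resulting paths. The same encoding yields the refinement by right-to-left minima.

## 1. The theorem and its known proofs

For a word $x=x_1\cdots x_n$, let $\operatorname{asc}(x)$ be the number of *ascents*, that is, indices $i$ with $x_i<x_{i+1}$. Let $\operatorname{rlm}(x)$ be the number of letters strictly smaller than all letters to their right. A word of nonnegative integers is an *ascent sequence* if $x_1=0$ and
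$$x_i\le 1+\operatorname{asc}(x_1\cdots x_{i-1})\qquad(1<i\le n).$$
A word *avoids* a pattern $p$ if it has no subsequence order-isomorphic to $p$, equalities included. For $n\ge1$, let $\mathcal A_n(p)$ be the set of ascent sequences of length $n$ that avoid $p$.

**Theorem.** *Let $0\le k<n$.*

**(a)** *The number of sequences in $\mathcal A_n(021)$ with $k$ ascents is the Narayana number*
$$\frac1n\binom nk\binom n{k+1}.$$
*Hence $|\mathcal A_n(021)|$ is the Catalan number $C_n=\frac1{n+1}\binom{2n}n$.*

**(b)** *There is a bijection from $\mathcal A_n(021)$ to the 132-avoiding permutations of $\{1,\dots,n\}$ that preserves $\operatorname{asc}$ and $\operatorname{rlm}$.*

**(c)** *We have $\mathcal A_n(101)=\mathcal A_n(0101)$, and the formulas in (a) also hold for this set.*

This is the main result of Duncan and Steingrímsson [8], in the full form announced in their introduction. They prove (a) and (c). Part (b) is their Conjecture 3.1, proved by Chen, Dai, Dokos, Dwyer and Sagan [6]. The difficulty lies in the pattern 021, for which I know the following proofs.

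* The original proof [8] passes to "restricted" ascent sequences and injects these recursively into 231-avoiding permutations. Surjectivity comes from a Catalan count due to Gudmundsson [10, Theorem 9].
* Chen et al. [6] give what I regard as the simplest previous proof. They cut a sequence at the last letter that attains its upper bound, and treat separately the case where that letter is repeated. They check that the suffix becomes an ascent sequence after a shift, and then induct. The Narayana formula is inherited from permutations. Callan [4, §4] adapts this decomposition to Dyck paths.
* Callan [3] builds a Dyck path by a four-case insertion algorithm with an inductive invariant.
* Callan, Mansour and Shattuck [5] solve a four-index recurrence by the kernel method.

**What is new.** The contribution is the encoding in Section 2. Both it and its inverse are read off directly, and the two binomial coefficients in (a) appear as two free choices of a subset. No ascent sequence is decomposed into smaller ones, and no Catalan or Narayana enumeration is assumed. Given the encoding, (b) needs only the textbook correspondence between Motzkin paths and 132-avoiding permutations (Section 3).

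For completeness, Section 4 proves (c) along classical lines. Section 5 proves the other enumerations announced in [8], with a shorter argument for the pattern 102.

**Borrowed ideas.** The description of 021-avoidance in Step 1 is from [8]. Dyck paths or Catalan sequences have been used to record the nonzero letters of 021-avoiding inversion sequences [12], descent sequences [4] and weak ascent sequences [1]. The paths below, read block by block, are the classical two-coloured Motzkin paths (see [7]). The cycle lemma is due to Dvoretzky and Motzkin [9]. Ascent sequences were introduced in [2].

## 2. Proof of (a)

Give the letters $U,H,D$ the values $1,0,-1$. A *Motzkin word* is a word in these letters with nonnegative partial sums and total $0$. A *Dyck word* is a Motzkin word without $H$. By a *path* we mean a Motzkin word with no two adjacent $U$'s.

**Step 1: cut at the ascents.** Since an ascent sequence begins with $0$, it avoids 021 exactly when its nonzero letters are weakly increasing. Cut such a sequence at its $k$ ascents. The pieces are weakly decreasing, so
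$$x=0^{1+a_0}\;\big|\;t_1^{1+a_1}0^{b_1}\;\big|\;\cdots\;\big|\;t_k^{1+a_k}0^{b_k},\qquad a_i,b_i\ge0,\tag{1}$$
where exponents denote repetition. The data that occur are exactly those satisfying

* **(A)** $1\le t_1\le\dots\le t_k$, and $t_i\le i$ for all $i$;
* **(B)** $b_i>0$ whenever $t_i=t_{i+1}$.

Indeed, (B) says that every cut is an ascent. The inequality defining an ascent sequence need only be checked at the first letter of each piece, where it reads $t_i\le i$.

**Step 2: read the data as a path.** Sequences $(t_i)$ satisfying (A) correspond bijectively to Dyck words with $k$ letters $U$: exactly $t_i-1$ letters $D$ precede the $i$th $U$. Into this Dyck word insert
$$H^{a_0}\text{ at the start},\qquad H^{a_i}\text{ after the $i$th }D,\qquad H^{b_i}\text{ after the $i$th }U.$$
This fills each of the $2k+1$ gaps once. So if we ignore (B), we obtain every Motzkin word with $k$ letters $U$ exactly once.

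The $i$th and $(i+1)$st $U$ are adjacent precisely when $t_i=t_{i+1}$ and $b_i=0$. Thus **(B) says that no two $U$'s are adjacent**. The number of letters other than $U$ is $k+\sum a_i+\sum b_i=n-1$. We have a bijection $x\mapsto P(x)$ from the sequences counted in (a) to the paths with $k$ letters $U$ and $n-1$ other letters.

**Step 3: count.** Append a $D$ to the path, and glue each $U$ to the letter after it. The result is a list of $n$ *blocks* from
$$\{H,\ D,\ UH,\ UD\},$$
of which $k$ contain $U$ and $k+1$ contain $D$. There are $\binom nk\binom n{k+1}$ lists with these counts, and each has total $-1$. Such a list comes from a path exactly when its proper partial sums are nonnegative, a condition that forces the last block to be $D$.

Exactly one of the $n$ cyclic shifts of any list has this property; this is the cycle lemma. To see it, let $s_1,\dots,s_n$ be the partial sums of the blocks. The shift starting after block $j$ works if and only if $s_i\ge s_j$ for $i>j$ and $s_i-1\ge s_j$ for $i<j$. This says that $j$ is the first index at which the partial sums attain their minimum.

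The number of paths is therefore $\frac1n\binom nk\binom n{k+1}$. By Vandermonde's identity, the sum over $k$ is $\frac1n\binom{2n}{n-1}=C_n$. ∎

**Example.** For $x=00\,|\,10\,|\,11\,|\,300\,|\,3$ we have $t=(1,1,3,3)$, $(a_0,\dots,a_4)=(1,0,1,0,0)$ and $b=(1,0,2,0)$. The Dyck word is $UUDDUUDD$, and
$$P(x)=H\cdot UH\cdot UD\cdot D\cdot H\cdot UH\cdot H\cdot UD\cdot D.$$

**Remark.** Descents of $x$ correspond to indices with $b_i>0$, hence to blocks $UH$. So Step 3 also shows that the number of sequences with $k$ ascents and $d$ descents is
$$\frac1n\binom{n}{d,\ d+1,\ k-d,\ n-1-k-d}.$$

## 3. Proof of (b)

Regard $P(x)$ as a list of $n-1$ blocks. For a path $P$, let $r(P)$ be one plus the number of blocks $UD$ that have no block $UH$ anywhere to their right.

In (1), the pieces after the last zero have strictly increasing values, by (B). So the right-to-left minima of $x$ are the last zero and the last letter of each later piece. These are the pieces $i$ with $b_i=\dots=b_k=0$. Hence $\operatorname{rlm}(x)=r(P(x))$.

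According to its last block, a nonempty path has exactly one of the three forms in the table, where $Q$ and $R$ are arbitrary paths. In the last row, the displayed $UH$ is the last block that starts at height $0$. For a path $P$ with $n-1$ blocks, define a permutation $\pi(P)$ of $\{1,\dots,n\}$ by the middle column.

| $P$ | $\pi(P)$ | $r(P)$ |
|---|---|---|
| empty | $1$ | $1$ |
| $Q\cdot H$ | $n\ \pi(Q)$ | $r(Q)$ |
| $Q\cdot UD$ | $\pi(Q)\ n$ | $r(Q)+1$ |
| $Q\cdot UH\cdot R\cdot D$ | $\pi(Q)^+\ n\ \pi(R)$ | $r(R)$ |

Here $^+$ adds the length of $\pi(R)$ to every entry.

A permutation $\sigma\,n\,\tau$ avoids 132 exactly when $\sigma$ and $\tau$ avoid 132 and every entry of $\sigma$ exceeds every entry of $\tau$. The four rows are the four possibilities for which of $\sigma,\tau$ are empty. By induction, $\pi$ is a bijection onto the 132-avoiding permutations.

The entry $n$ creates an ascent exactly in the two rows that display a $U$, so $\operatorname{asc}(\pi(P))$ is the number of $U$'s in $P$. Also $\operatorname{rlm}(\pi(P))$ obeys the recursion in the last column, so it equals $r(P)$. Thus $x\mapsto\pi(P(x))$ preserves both statistics. ∎

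**Remark.** Theorem 2.15 of [8] is phrased for *restricted* ascent sequences, in which every letter is at least the preceding maximum minus one. Cutting these at their ascents gives (1) with $(t_i-1)^{b_i}$ in place of $0^{b_i}$, under the same conditions (A) and (B). So they are encoded by the same paths. Reversing $\pi(P)$ then gives a bijection from restricted ascent sequences to 231-avoiding permutations that takes the number of ascents to the number of descents.

## 4. Proof of (c)

A *restricted growth function* (RGF) is a word of nonnegative integers that begins with $0$ and in which each later letter exceeds the preceding maximum by at most one. Every RGF is an ascent sequence, since each new maximum creates an ascent. The following lemma and its argument are from [8].

**Lemma.** *An ascent sequence that is not an RGF contains 01012.*

*Proof.* Let $c$ be the first offending letter and $m$ the maximum before it, so that $c\ge m+2$. The prefix before $c$ is an RGF with at least $m+1$ ascents, whose tops lie in $\{1,\dots,m\}$. Two of these ascents have the same top $b$. Let $ab$ be the later one. The first $a$ precedes the first $b$, so $ababc$ is a subsequence. ∎

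Together with the example $01013$, this shows that all $p$-avoiding ascent sequences are RGFs if and only if $01012$ contains $p$.

In an RGF, an occurrence $bab$ of 101 extends to $abab$. So $\mathcal A_n(101)$ and $\mathcal A_n(0101)$ both equal the set of 101-avoiding RGFs of length $n$. These encode the noncrossing partitions, since a crossing is an occurrence of 0101 or 1010. Their enumeration is due to Kreweras [11], and it follows from Step 3 as well.

For an RGF $x$, let $S_i$ be the set of values occurring in both $x_1\cdots x_i$ and $x_i\cdots x_n$. Then $x$ avoids 101 exactly when $x_i=\max S_i$ for all $i$. For such an $x$ and each $i<n$, form a block as follows. It begins with $U$ if $x_{i+1}$ is a first occurrence. It ends with $D$ if $x_i$ is a last occurrence, and with $H$ otherwise.

Starting from $S_1=\{0\}$, we obtain $S_{i+1}$ from $S_i$ by this rule:

> Delete the maximum if block $i$ contains $D$. Then add the least value not yet used if block $i$ contains $U$.

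The height after $i$ blocks is $|S_{i+1}|-1$, and $|S_n|=1$. So the blocks form a path, and this path determines $x$.

Conversely, apply the rule to any path with $n-1$ blocks, and put $x_i=\max S_i$. This gives an RGF. Each value is the maximum of the first and of the last set that contains it, so these $S_i$ are the sets defined above. Hence $x$ avoids 101 and has the given path.

Finally, $x_i<x_{i+1}$ exactly when block $i$ contains $U$. Step 3 now gives (c). ∎

## 5. The remaining enumerations of Duncan and Steingrímsson

**Proposition** [8]. *We have $|\mathcal A_n(p)|=2^{n-1}$ for $p\in\{10,010,001,011,012\}$, and $|\mathcal A_n(p)|=(3^{n-1}+1)/2$ for $p\in\{102,0102,0112\}$.*

*Proof.* All these patterns occur in 01012, so by the Lemma we are counting RGFs.

*The first five patterns.* The RGFs avoiding 10, or 010, are the weakly increasing ones. Those avoiding 001 consist of $01\cdots m$ followed by a weakly decreasing word on $\{0,\dots,m\}$. In these cases the word is determined by the multiplicities of its letters, which form an arbitrary composition of $n$.

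An RGF avoids 011 exactly when its positive letters read $12\cdots m$. It avoids 012 exactly when they all equal $1$. In these cases the word is determined by the positions of its positive letters, which form an arbitrary subset of $\{2,\dots,n\}$. Each count is $2^{n-1}$.

For the last three patterns, let $T_n$ be the set of words of length $n$ on $\{0,1,*\}$ that begin with $0$ and whose first nonzero letter, if there is one, is $*$. Exchanging $1$ and $*$ shows that
$$|T_n|=1+\tfrac12(3^{n-1}-1)=\tfrac12(3^{n-1}+1).$$

*The pattern 0112.* An RGF avoids 0112 exactly when its positive letters avoid 001. As above, the word they form is determined by their multiplicities $c_1,\dots,c_m\ge1$. Overwriting them, in order, with $*1^{c_1-1}\cdots *1^{c_m-1}$ is a bijection onto $T_n$.

*The patterns 102 and 0102.* In an RGF, an occurrence $bac$ of 102 extends to $abac$, so the two classes coincide. They consist of the words
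$$0^{c_0}1^{c_1}\cdots m^{c_m}\,B_m\cdots B_1\qquad(c_j\ge1),\tag{2}$$
where each $B_j$ is either empty or a word on $\{j-1,j\}$ beginning with $j-1$.

To see this, let $0^{c_0}\cdots m^{c_m}$ be the longest weakly increasing prefix of an avoider. A letter $j-1<m$ after this prefix has a $j$ to its left, so no later letter exceeds $j$. Cutting the remainder before each of its strict left-to-right minima gives the unique expression (2). Conversely, in (2), a letter with a larger letter to its left lies in some $B_j$. No later letter exceeds it by two or more, so it cannot be the 0 of a 102.

Now $W_j=j^{c_j}B_j$ is an *arbitrary* word on $\{j-1,j\}$ beginning with $j$. In each $W_j$, replace the first letter by $*$, the other letters $j$ by $1$, and the letters $j-1$ by $0$. Concatenating $0^{c_0}$ and the rewritten words $W_1,\dots,W_m$ gives a bijection onto $T_n$. ∎

## References

1. B. Bényi, T. Mansour and J. L. Ramírez, Pattern avoidance in weak ascent sequences, *Discrete Math. Theor. Comput. Sci.* 26:1 (2024), #2.
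2. M. Bousquet-Mélou, A. Claesson, M. Dukes and S. Kitaev, (2+2)-free posets, ascent sequences and pattern avoiding permutations, *J. Combin. Theory Ser. A* 117 (2010), 884–909.
3. D. Callan, Another bijection for 021-avoiding ascent sequences, arXiv:1402.5898 (2014).
4. D. Callan, On ascent, repetition and descent sequences, arXiv:1911.02209 (2019).
5. D. Callan, T. Mansour and M. Shattuck, Restricted ascent sequences and Catalan numbers, *Appl. Anal. Discrete Math.* 8 (2014), 288–303.
6. W. Y. C. Chen, A. Y. L. Dai, T. Dokos, T. Dwyer and B. E. Sagan, On 021-avoiding ascent sequences, *Electron. J. Combin.* 20(1) (2013), #P76.
7. M.-P. Delest and G. Viennot, Algebraic languages and polyominoes enumeration, *Theoret. Comput. Sci.* 34 (1984), 169–206.
8. P. Duncan and E. Steingrímsson, Pattern avoidance in ascent sequences, *Electron. J. Combin.* 18(1) (2011), #P226.
9. A. Dvoretzky and Th. Motzkin, A problem of arrangements, *Duke Math. J.* 14 (1947), 305–313.
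10. S. Kitaev and J. Remmel, Enumerating (2+2)-free posets by the number of minimal elements and other statistics, *Discrete Appl. Math.* 159 (2011), 2098–2108.
11. G. Kreweras, Sur les partitions non croisées d'un cycle, *Discrete Math.* 1 (1972), 333–350.
12. Z. Lin and D. Kim, A sextuple equidistribution arising in pattern avoidance, arXiv:1612.02964 (2016).
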